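\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cliff}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{comm}[theorem]{Comment}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Clifford indices in all ranks on \'etale covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

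\begin{abstract}
We bound the number of sections of a semistable bundle of any rank on a complex curve by the spectrum of the Laplacian, and show that on large classes of \'etale covers the bound has a converse. On an abelian cover of degree $n$ of a very general curve of genus $h\ge2$, the supremum of $h^0/\rk$ over semistable bundles of slope at most $t$, for $0\le t\le n(h-1)$, is $1+t^h/n^{h-1}$ up to factors depending only on $h$. So for cyclic covers of genus $g$, whose classical Clifford index is about $g/2$, the infimum of the higher rank Clifford indices has order $g^{1-1/h}$. For congruence covers of an arbitrary curve of genus at least $2$, this infimum grows linearly with the genus if and only if the covers are expanders.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth connected projective curve of genus $g\ge4$ over the complex numbers. Lange and Newstead \cite{ln1} attached to $C$ a Clifford index $\Cl_r(C)$ in each rank $r$, and Mercat's conjecture \cite{m} predicts that all of these equal the classical index $\Cl(C)$. The prediction is correct in rank $3$ for curves of Clifford index $3$ with $g\le8$ or $g\ge13$ \cite{ln2}, in rank $2$ for general curves \cite{bf}, and in all ranks for smooth plane curves \cite{fl}. It is wrong for general curves of genus $9$ and $11$ \cite{lmn} and for many curves on K3 surfaces \cite{fo,fl}. On a general K3 curve, Feyzbakhsh and Li \cite{fl} showed that
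$$
\Cl_\infty(C):=\inf_{r\ge1}\Cl_r(C)
$$
has order $\sqrt g$, although $\Cl(C)=\left[\frac{g-1}2\right]$. So line bundles do not predict even the order of magnitude of $\Cl_\infty(C)$, and one would like to know what does.

For two large classes of \'etale covers we show that the answer lies in the small eigenvalues of the Laplacian. Write $\Phi_C(t)$ for the supremum of $h^0(E)/\rk E$ over semistable bundles $E$ of slope at most $t$. For every abelian \'etale cover $C$ of degree $n$ of a very general curve of genus $h\ge2$ we prove that
$$
\Phi_C(t)\asymp 1+\frac{t^h}{n^{h-1}}\qquad(0\le t\le g-1),
$$
where the constants depend only on $h$ (Theorem \ref{thmab}). This determines the maximal number of sections per unit rank, up to a bounded factor, at every slope. The answer does not depend on the Galois group, whereas the Brill--Noether theory of line bundles does. For cyclic covers of large degree it gives
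$$
\Cl(C)\ge\frac{g-5}2,\qquad \Cl_\infty(C)\asymp g^{1-1/h}
$$
(Corollary \ref{corcyc}). For the covers $C_p$ of an arbitrary curve of genus at least $2$ obtained by reducing an integral local system modulo primes, we prove that $\Cl_\infty(C_p)$ grows linearly with the genus if and only if the $C_p$ have a uniform spectral gap (Theorem \ref{thmcong}). A spectral gap also forces the classical Clifford index to grow linearly (see \cite{ehk}), but there the converse is false.

The upper bounds for $h^0$ come from one inequality, valid on every curve and in every rank. For any conformal metric of area $A$, the mean of the first $h^0(E)/\rk E$ eigenvalues is at most $4\pi\mu(E)/A$ (Theorem \ref{thmspec}). It implies that
$$
\Cl_r(C)\ge\tfrac14\,\nu_1(C)\,(g-1)-3\qquad\mbox{for all } r,
$$
where $\nu_1(C)$ is the first positive eigenvalue of the hyperbolic metric (Theorem \ref{thmgap}).

The closest earlier work is the bound of Arezzo, Ghigi and Loi \cite{agl} for the first eigenvalue in terms of a generated bundle with stable Gieseker point, which extends \cite{yy} and \cite{bly}. We use their test functions. To reach the higher eigenvalues we average in the manner of Kr\"oger \cite{kr} (see also \cite{ehis}); different bounds for higher eigenvalues, using line bundles, are in \cite{ko}. The passage from slopes to Clifford indices extends an argument of Mercat with pencils \cite[Lemma 3.1]{ln2}. The bundles which show that our bounds are sharp are pull-backs of those of Raynaud \cite{r}.

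Definitions and known results are collected in Section 2. Section 3 compares $\Cl_\infty$ with a gonality defined using all ranks, and Section 4 proves the spectral inequality. Abelian covers are treated in Section 5 and other Galois covers in Section 6. Section 7 lists what is left undecided.

All curves are smooth, connected, projective and complex. For a bundle $E$ we write $\mu(E)=\deg E/\rk E$ and $\lambda(E)=h^0(E)/\rk E$.

\section{Background}

Following \cite{ln1}, put $\gamma(E):=\mu(E)-2\lambda(E)+2$ and, for $g\ge4$,
$$
\Cl_r(C):=\min\{\gamma(E)\mid E\mbox{ semistable of rank } r,\ \lambda(E)\ge2,\ \mu(E)\le g-1\}.
$$
We also need the two invariants
\begin{align*}
\gon_\infty(C)&:=\inf\{\mu(E)\mid E\mbox{ semistable},\ \lambda(E)\ge2\},\\
\Phi_C(t)&:=\sup\{\lambda(E)\mid E\mbox{ semistable},\ \mu(E)\le t\}\qquad(t\ge0).
\end{align*}
Since $\gon_\infty(C)\le\gon(C)\le g-1$ when $g\ge4$, the definitions give
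\begin{equation}\label{eqtriv}
\Cl_\infty(C)\le\gon_\infty(C)-2.
\end{equation}

The following standard facts will be used freely.
\begin{itemize}
\item Tensor products of semistable bundles are semistable, and so are their pull-backs under finite morphisms of curves.
\item $\gamma(K_C\otimes E^*)=\gamma(E)$.
\item If $E$ is semistable and $0\le\mu(E)\le2g-2$, then $\gamma(E)\ge0$ \cite[Theorem 2.1]{bgn}. In particular $\gon_\infty(C)\ge2$.
\item For fixed $r,d,k$, the curves carrying a semistable bundle of rank $r$ and degree $d$ with $h^0\ge k$ form a Zariski closed subset $Z_g(r,d,k)$ of $\cM_g$. This follows from boundedness of semistable bundles, Langton's theorem \cite{la} and semicontinuity of $h^0$.
\end{itemize}

We shall also use three results from the literature.

\begin{lem}[Raynaud {\cite[Section 3]{r}}]\label{lemR}
Let $B$ be a curve of genus $h\ge2$ and $m$ a positive integer. There is a semistable bundle $R_m$ on $B$ of rank $m^h$ and slope $h/m$ such that $H^0(R_m\otimes L)\ne0$ for every $L\in\Pic^0(B)$.
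\end{lem}

\begin{lem}[Schwarz {\cite[Corollary 1.4]{s}}]\label{lemS}
A general \'etale cyclic cover $C$ of degree $n$ of a curve of genus $h\ge2$ has $\gon(C)\ge\frac{g+1}2$, where $g=n(h-1)+1$.
\end{lem}

\begin{lem}[Salehi Golsefidy--Varj\'u {\cite[Theorem 1]{sv}}]\label{lemSV}
Let $\Gamma\subset\mathrm{GL}_N(\ZZ)$ be generated by a finite symmetric set $\Sigma$, and suppose that the identity component of its Zariski closure is perfect. Then the Cayley graphs of the reductions of $(\Gamma,\Sigma)$ modulo the large primes are a family of expanders.
\end{lem}

\section{Preliminaries}

Suppose that $g\ge4$. The aim of this section is to reverse \eqref{eqtriv} up to a factor $2$. The next lemma provides a substitute for the evaluation sequence of a pencil.

\begin{lem}\label{lemseq}
If $\delta>\gon_\infty(C)$, there is an exact sequence of vector bundles
\begin{equation}\label{eqseq}
0\to S\to V\otimes\cO_C\to Q\to0
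\end{equation}
in which $S\ne0$ is semistable with $-\delta\le\mu(S)<0$, and all Harder--Narasimhan slopes of $Q$ lie in $[0,\delta]$.
\end{lem}

\begin{proof}
Take $E$ semistable with $\lambda(E)\ge2$ and $\mu(E)\le\delta$. Put $V=H^0(E)$, and let $S_0$ and $Q_0$ be the kernel and image of $V\otimes\cO_C\to E$. Then $\rk S_0\ge\rk Q_0$ and $\deg S_0=-\deg Q_0\ge-\delta\rk Q_0$, so $\mu(S_0)\ge-\delta$.

Let $S$ be the first term of the Harder--Narasimhan filtration of $S_0$, so that $\mu(S)\ge-\delta$. The bundle $S^*$ is generated, and it is not trivial because $H^0(S_0)=0$. Hence $\mu(S)<0$. The quotient $Q=(V\otimes\cO_C)/S$ is generated, so its slopes are non-negative. It is an extension of $Q_0\subset E$ by $S_0/S$, whose slopes are negative. So the slopes of $Q$ are at most $\delta$.
\end{proof}

\begin{lem}\label{lemmax}
Let $\delta>\gon_\infty(C)$ and $a\ge0$. Suppose that $\gamma(E)\ge c$ for all semistable $E$ with $a\le\mu(E)\le a+\delta$. Then the same holds for all semistable $E$ with $a\le\mu(E)\le g-1$.
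\end{lem}

\begin{proof}
Consider semistable bundles with slope in $I=[a,2g-2-a]$. Call such a bundle \emph{outer} if its slope is within $\delta$ of an end point of $I$. By the hypothesis and Serre duality, outer bundles have $\gamma\ge c$.

Let $G_1,G_2,\ldots$ be the bundle $S$ and the Harder--Narasimhan factors of $Q$ in \eqref{eqseq}. Put $p_i=\rk G_i/\dim V$ and $s_i=\mu(G_i)$. Then
$$
|s_i|\le\delta,\qquad \sum p_i=1,\qquad\sum p_is_i=0,\qquad \sigma:=\sum p_is_i^2>0.
$$
If $E$ is not outer, each $E\otimes G_i$ is semistable with slope in $I$. Tensoring \eqref{eqseq} with $E$ gives $\lambda(E)\le\sum p_i\lambda(E\otimes G_i)$. So for $\varepsilon>0$ the function $\gamma_\varepsilon:=\gamma-\varepsilon\mu^2$ satisfies
$$
\gamma_\varepsilon(E)\ge\sum p_i\gamma_\varepsilon(E\otimes G_i)+\varepsilon\sigma.
$$
We can therefore lower $\gamma_\varepsilon$ by at least $\varepsilon\sigma$ by replacing $E$ with a suitable $E\otimes G_i$. All the bundles considered have $\gamma_\varepsilon\ge-\varepsilon(2g-2)^2$, so after finitely many replacements we reach an outer bundle. Hence the original bundle has
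$$
\gamma(E)\ge\gamma_\varepsilon(E)\ge c-\varepsilon(2g-2)^2.
$$
Now let $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{propcomp}
$\frac12\gon_\infty(C)-3\le\Cl_\infty(C)\le\gon_\infty(C)-2$.
\end{prop}

\begin{proof}
Only the first inequality needs proof. Put $\ell=\gon_\infty(C)$ and let $E$ be semistable of slope $\mu$. If $\mu<\ell$, then $\lambda(E)<2$ and so $\gamma(E)>\mu-2$. If $\mu\ge\ell$, take $x\in C$ and $j=[\mu-\ell]+1$. The bundle $E(-jx)$ has slope less than $\ell$, so $\lambda(E)<2+j$ and $\gamma(E)>2\ell-\mu-4$.

For each $\eta>0$ the hypothesis of Lemma \ref{lemmax} therefore holds with
$$
a=\tfrac\ell2-1,\qquad\delta=\ell+\eta,\qquad c=\tfrac\ell2-3-\eta.
$$
Every semistable bundle with $\lambda\ge2$ has slope at least $\ell>a$, and the result follows.
\end{proof}

\section{Sections and eigenvalues}

Give $C$ a smooth conformal metric with area form $dA$ and area $A$. Let
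$$
0=\nu_0<\nu_1\le\nu_2\le\cdots
$$
be the eigenvalues of the Laplacian on functions. For real $\lambda>0$ define the mean of the first $\lambda$ eigenvalues by
$$
\overline\nu(\lambda):=\frac1\lambda\int_0^\lambda\nu_{[s]}\,ds.
$$
This is a non-decreasing function of $\lambda$.

Let $E$ be semistable with $H^0(E)\ne0$. For a subspace $W\subset H^0(E)$, write $E_W$ for the image of $W\otimes\cO_C\to E$. Among the non-zero subspaces which maximise $\dim W/\rk E_W$, choose one of least dimension and call it $V$. Put $Q=E_V$, $k=\dim V$ and $r=\rk Q$. Then
\begin{equation}\label{eqVQ}
\frac kr\ge\lambda(E),\qquad\mu(Q)\le\mu(E),
\end{equation}
and
\begin{equation}\label{eqstab}
\rk E_W>\frac rk\dim W\qquad\mbox{for }0\ne W\subsetneq V.
\end{equation}
The sheaf $Q$ is a vector bundle and the maps $\ev_x:V\to Q_x$ are surjective. Their kernels form a subbundle $S$ of $V\otimes\cO_C$. Given a Hermitian metric on $V$, let $P(x)\in\operatorname{End}V$ be the orthogonal projection onto $S_x^\perp$. It has rank $r$ and depends smoothly on $x$.

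The first lemma is a version of the Kempf--Ness argument for a fixed measure (compare \cite{bly,agl}).

\begin{lem}\label{lembal}
There is a Hermitian metric on $V$ for which
\begin{equation}\label{eqbal}
\int_CP\,dA=\frac{rA}k\,\mathrm{id}_V.
\end{equation}
\end{lem}

\begin{proof}
Fix Hermitian metrics on $V$ and $Q$. For $u\in\mathrm{SL}(V)$ put
$$
\Psi(u)=\int_C\log\det(\ev_xuu^*\ev_x^*)\,dA(x).
$$
If $\xi$ is Hermitian with trace zero, the derivative of $\Psi(ue^{t\xi})$ at $t=0$ is $2\int_C\tr(\xi P_u)\,dA$, where $P_u(x)$ is the orthogonal projection onto $\ker(\ev_xu)^\perp$. So at a minimum of $\Psi$ the operator $\int_CP_u\,dA$ is a scalar, and its trace is $rA$. Transporting the metric by $u$ then gives \eqref{eqbal}.

It remains to find a minimum. Since $\Psi(u)$ depends only on $uu^*$, we may take $u=e^{t\xi}$ with $t\ge0$ and $\xi$ Hermitian of trace zero and norm $1$. Let $a_1\ge\cdots\ge a_k$ be the eigenvalues of $\xi$, with orthonormal eigenvectors $e_1,\ldots,e_k$. For a set $J$ of $r$ indices, put $a_J=\sum_{i\in J}a_i$ and let $e_J\in H^0(\det Q)$ be the exterior product of the $e_i$ with $i\in J$. By the Cauchy--Binet formula,
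$$
\Psi(e^{t\xi})=\int_C\log\Big(\sum_Je^{2ta_J}|e_J|^2\Big)dA,
$$
which is convex in $t$.

Let $r_i$ be the rank of the subsheaf generated by $e_1,\ldots,e_i$, and take for $J$ the set of those $i$ with $r_i>r_{i-1}$. Then $e_J\ne0$, and by \eqref{eqstab}
$$
a_J=\sum_{i<k}(a_i-a_{i+1})r_i+a_kr>\frac rk\Big(\sum_{i<k}(a_i-a_{i+1})i+a_kk\Big)=\frac rk\tr\xi=0.
$$
As $\log|e_J|$ is integrable, $\Psi(e^{t\xi})\to\infty$ when $t\to\infty$. In particular $\Psi(e^{t\xi})>\Psi(1)$ for some $t$. This inequality persists for nearby $\xi$ and then, by convexity, for all larger $t$. The set of $\xi$ is compact, so $\Psi>\Psi(1)$ outside a compact set, and $\Psi$ has a minimum.
\end{proof}

We use the norm $\|M\|^2=\tr(MM^*)$ on linear maps.

\begin{lem}\label{lemen}
For any Hermitian metric on $V$, we have $\int_C\|dP\|^2dA=4\pi\deg Q$.
\end{lem}

\begin{proof}
Let $z=y_1+iy_2$ be a coordinate centred at a point of $C$. For small $z$, the space $S_z$ is the graph of a map $b(z):S_0\to S_0^\perp$ which is holomorphic in $z$ and has $b(0)=0$. With respect to $V=S_0\oplus S_0^\perp$,
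$$
\mathrm{id}_V-P(z)=\begin{pmatrix}1&b(z)^*\\ b(z)&0\end{pmatrix}+O(|z|^2).
$$
So at $z=0$ the conformally invariant form $\|dP\|^2dA$ equals $4\|b'(0)\|^2dy_1\wedge dy_2$. At the same point the Chern form of $\det S$ is
$$
-\frac i{2\pi}\partial\bar\partial\log\det(1+b^*b)=-\frac1\pi\|b'(0)\|^2dy_1\wedge dy_2.
$$
Integrating over $C$ and using $\deg S=-\deg Q$ gives the formula.
\end{proof}

\begin{theorem}\label{thmspec}
Let $E$ be a semistable bundle of any rank on $C$ with $H^0(E)\ne0$. For every conformal metric on $C$,
$$
\overline\nu(\lambda(E))\le\frac{4\pi\mu(E)}A.
$$
\end{theorem}

\begin{proof}
Choose the metric on $V$ as in Lemma \ref{lembal}. Let $\varphi_j$ be an orthonormal basis of real eigenfunctions with eigenvalues $\nu_j$, and put
$$
P_j=\int_C\varphi_jP\,dA,\qquad w_j=\frac k{r^2A}\|P_j\|^2.
$$
Parseval's formula gives $\sum\|P_j\|^2=rA$, and with Lemma \ref{lemen} it gives $\sum\nu_j\|P_j\|^2=4\pi\deg Q$. Thus
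\begin{equation}\label{eqw}
\sum_jw_j=\frac kr,\qquad\sum_j\nu_jw_j=\frac kr\cdot\frac{4\pi\mu(Q)}A.
\end{equation}

The kernel $\kappa(x,y)=\tr(P(x)P(y))$ is symmetric and non-negative. By \eqref{eqbal}, its integral over $y$ is $r^2A/k$ for every $x$. Hence
$$
\|P_j\|^2=\iint\kappa(x,y)\varphi_j(x)\varphi_j(y)\le\iint\kappa(x,y)\frac{\varphi_j(x)^2+\varphi_j(y)^2}2=\frac{r^2A}k,
$$
that is, $0\le w_j\le1$. Among sequences of weights in $[0,1]$ with sum $k/r$, the value of $\sum\nu_jw_j$ is least when the weights are placed on the lowest eigenvalues. So $\sum\nu_jw_j\ge\frac kr\,\overline\nu(k/r)$. The theorem now follows from \eqref{eqw} and \eqref{eqVQ}.
\end{proof}

From here on $g\ge2$ and the metric is hyperbolic, so that $A=4\pi(g-1)$. Write $\nu_1(C)$ for $\nu_1$, and $N_C(T)$ for the number of indices $j\ge0$ with $\nu_j<T$.

\begin{cor}\label{corN}
\begin{itemize}
\item[(i)] $\gon_\infty(C)\ge\frac12\nu_1(C)(g-1)$.
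\item[(ii)] $\Phi_C(t)\le\frac32\,N_C\!\left(\frac{3t}{g-1}\right)$ for all $t>0$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) holds because $\overline\nu(2)=\nu_1/2$. For (ii), put $T=3t/(g-1)$ and let $E$ be semistable with $\mu(E)\le t$ and $\lambda=\lambda(E)>0$. Then
$$
T\Big(1-\frac{N_C(T)}\lambda\Big)\le\overline\nu(\lambda)\le\frac T3.\qedhere
$$
\end{proof}

Part (i) is in essence the inequality of \cite{agl}, with no hypothesis on the Gieseker point. Together with Proposition \ref{propcomp} it yields

\begin{theorem}\label{thmgap}
For every curve $C$ of genus $g\ge4$ and every $r\ge1$,
$$
\Cl_r(C)\ge\tfrac14\,\nu_1(C)\,(g-1)-3.
$$
\end{theorem}

\section{Abelian covers}

Let $B$ be a curve of genus $h\ge2$ and $\pi:C\to B$ an \'etale Galois cover of degree $n\ge2$ with abelian group. Then $g-1=n(h-1)$. The cover is determined by a subgroup $X\subset\Pic^0(B)$ of order $n$, with $\pi_*\cO_C=\bigoplus_{L\in X}L$. We begin with existence, for which $B$ may be arbitrary.

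\begin{prop}\label{propex}
We have $\gon_\infty(C)\le4h\,n^{1-1/h}$ and
$$
\Phi_C(t)\ge\max\Big\{1,\ \frac{t^h}{(2h)^h\,n^{h-1}}\Big\}\qquad(0\le t\le g-1).
$$
\end{prop}

\begin{proof}
The bundle $E_m=\pi^*R_m$ is semistable, and Lemma \ref{lemR} gives
\begin{equation}\label{eqEm}
\mu(E_m)=\frac{nh}m,\qquad\lambda(E_m)=\frac1{m^h}\sum_{L\in X}h^0(R_m\otimes L)\ge\frac n{m^h}.
\end{equation}
For the first assertion take $m=[(n/2)^{1/h}]$, which is at least $\frac14n^{1/h}$. For the second, $\cO_C$ shows that $\Phi_C(t)\ge1$. If $t>0$, take $m=\lceil nh/t\rceil$, which is at most $2nh/t$.
\end{proof}

Corollary \ref{corN} applied to $C$ itself need not give the opposite bounds. For example, the cyclic covers defined by one homomorphism $\pi_1(B)\to\ZZ$ have $\nu_1(C)=O(n^{-2})$. We shall apply it instead to another cover in the same irreducible family.

Fix once and for all a curve $B_0$ of genus $h$, with its hyperbolic metric and a symplectic basis of $H^1(B_0,\ZZ)$. This identifies $\Pic^0(B_0)$ with the group of unitary characters
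$$
H^1(B_0,\RR)/H^1(B_0,\ZZ)=\RR^{2h}/\ZZ^{2h}.
$$
Write $|\chi|$ for the distance from a character $\chi$ to $0$ in the maximum norm. Let $\Delta_\chi$ be the Laplacian of the flat line bundle given by $\chi$. If $\omega$ is a real harmonic form representing $\chi$, then $\Delta_\chi$ is unitarily equivalent to the operator on functions with quadratic form $\int_{B_0}|df+2\pi if\omega|^2$. The spectrum of the cover of $B_0$ defined by a finite subgroup $Y$ is the union, with multiplicities, of the spectra of the $\Delta_\chi$ for $\chi\in Y$.

The following estimate is well known (compare \cite{ps}).

\begin{lem}\label{lemchi}
There is a constant $c>0$ such that, for every $\chi$, the lowest eigenvalue of $\Delta_\chi$ is at least $c|\chi|^2$ and all the others are at least $c$.
\end{lem}

\begin{proof}
The eigenvalues are continuous in $\chi$. The kernel of $\Delta_\chi$ has dimension $1$ for $\chi=0$ and is zero otherwise. By compactness, we need only bound the lowest eigenvalue for $\chi$ near $0$.

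Take for $\omega$ the small representative of $\chi$ and put $\eta=2\pi\omega$. Write $f=a+v$ with $a$ constant and $v$ of mean zero, so that $\|dv\|^2\ge\nu_1(B_0)\|v\|^2$ in the $L^2$ norm. If $\eta$ is small enough, then $\|v\eta\|\le\frac12\|dv\|$. Since $dv$ is orthogonal to the harmonic form $\eta$,
$$
\|df+if\eta\|\ge\|dv+ia\eta\|-\|v\eta\|\ge\tfrac12\big(\|dv\|^2+|a|^2\|\eta\|^2\big)^{1/2}.
$$
The norm $\|\eta\|$ is comparable to $|\chi|$, so the right hand side is at least a fixed multiple of $|\chi|\,\|f\|$.
\end{proof}

The group $\mathrm{Sp}_{2h}(\ZZ/m)$ acts on the $m$-torsion of $\RR^{2h}/\ZZ^{2h}$. We average over this group, as in the Minkowski--Hlawka theorem.

\begin{lem}\label{lemav}
Let $X$ be a subgroup of order $n$ of the $m$-torsion, and let $\rho>0$. For some $\sigma\in\mathrm{Sp}_{2h}(\ZZ/m)$,
$$
\#\{\chi\in\sigma X\mid|\chi|\le\rho\}\le1+2(3\rho)^{2h}n.
$$
\end{lem}

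\begin{proof}
Let $\chi\in X$ have order $e>1$. Its orbit consists of all points of order exactly $e$, and their number is
$$
e^{2h}\prod_{p|e}(1-p^{-2h})\ge\tfrac12e^{2h}.
$$
If $e\rho<1$, none of them lies within $\rho$ of $0$. If $e\rho\ge1$, at most $(3e\rho)^{2h}$ of them do. So the proportion of $\sigma$ with $|\sigma\chi|\le\rho$ is at most $2(3\rho)^{2h}$. Summing over $\chi$ shows that the required bound holds on average over $\sigma$.
\end{proof}

We can now say precisely how general $B$ has to be. For $m\ge3$, let $\cM_h[m]$ be the moduli space of curves of genus $h$ with a symplectic level $m$ structure. It is irreducible and finite over $\cM_h$. A subgroup $X\subset(\ZZ/m)^{2h}$ of order $n$ defines a morphism
$$
f_X:\cM_h[m]\to\cM_g,
$$
which sends a curve with level structure to the corresponding cover. The sets $f_X^{-1}(Z_g(r,d,k))$ are closed. Take those which are not the whole of $\cM_h[m]$, for all $m,X,r,d,k$. Their images are countably many proper closed subsets of $\cM_h$, and we require that $B$ lie in none of them.

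\begin{prop}\label{propup}
There is a constant $M$, depending only on $h$, such that for every such $B$ and every abelian \'etale cover $C\to B$ of degree $n$,
$$
\Phi_C(t)\le\frac32+M\frac{t^h}{n^{h-1}}\qquad(0\le t\le g-1).
$$
\end{prop}

\begin{proof}
We may suppose that $t>0$, since $\Phi_C(0)=1$. Put $T=3t/(g-1)$, so that $T\le3t/n$, and let $c$ be as in Lemma \ref{lemchi}. If $T>c$, then $3t/(cn)>1$, and Clifford's theorem gives
$$
\Phi_C(t)\le1+\frac t2\le1+\frac12\Big(\frac3c\Big)^{h-1}\frac{t^h}{n^{h-1}}.
$$

Suppose then that $T\le c$. Let $E$ be a semistable bundle on $C$ of rank $r$ and degree $d\le rt$, with $h^0(E)=k$. Choose $m\ge3$ annihilating $X$ and a level $m$ structure on $B$. The resulting point of $\cM_h[m]$ lies in $f_X^{-1}(Z_g(r,d,k))$. By the assumption on $B$, this set is all of $\cM_h[m]$. In particular it contains $B_0$ with each of its level structures. Thus, for every $\sigma\in\mathrm{Sp}_{2h}(\ZZ/m)$, the cover $C_\sigma\to B_0$ defined by $\sigma X$ carries a semistable bundle of rank $r$ and degree $d$ with at least $k$ sections.

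Choose $\sigma$ by Lemma \ref{lemav} with $\rho=(T/c)^{1/2}$. By Lemma \ref{lemchi}, each $\Delta_\chi$ has at most one eigenvalue less than $T$, and it has none unless $|\chi|\le\rho$. Hence
$$
N_{C_\sigma}(T)\le1+2\Big(\frac{9T}c\Big)^hn\le1+2\Big(\frac{27}c\Big)^h\frac{t^h}{n^{h-1}}.
$$
Corollary \ref{corN}(ii) for $C_\sigma$ gives $k/r\le\frac32N_{C_\sigma}(T)$, which completes the proof.
\end{proof}

The two propositions fit together as follows.

\begin{theorem}\label{thmab}
For each $h\ge2$ there are constants $c_1,c_2>0$ with the following property. Let $B$ be a very general curve of genus $h$, and let $C\to B$ be any abelian \'etale cover of degree $n\ge3$. Then
$$
c_1\Big(1+\frac{t^h}{n^{h-1}}\Big)\le\Phi_C(t)\le c_2\Big(1+\frac{t^h}{n^{h-1}}\Big)\qquad(0\le t\le g-1)
$$
and
$$
c_1n^{1-1/h}-3\le\Cl_\infty(C)\le c_2n^{1-1/h}.
$$
\end{theorem}

\begin{proof}
The bounds on $\Phi_C$ follow from Propositions \ref{propex} and \ref{propup}. If a semistable bundle of slope $t\le g-1$ has $\lambda\ge2$, then Proposition \ref{propup} gives $Mt^h\ge\frac12n^{h-1}$. Hence
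$$
(2M)^{-1/h}n^{1-1/h}\le\gon_\infty(C)\le4h\,n^{1-1/h}.
$$
Since $g\ge4$, Proposition \ref{propcomp} applies.
\end{proof}

\begin{cor}\label{corcyc}
Let $B$ be a very general curve of genus $h\ge2$, and let $C\to B$ be a cyclic \'etale cover of large degree and genus $g$. Then $\Cl(C)\ge\frac{g-5}2$, while $\Cl_\infty(C)/g^{1-1/h}$ lies between two positive constants depending only on $h$.
\end{cor}

\begin{proof}
The moduli space of cyclic \'etale covers of given degree is irreducible and finite over $\cM_h$. So Lemma \ref{lemS} applies to every cyclic cover of a very general curve. The first assertion follows because $\Cl(C)\ge\gon(C)-3$ \cite{cm}. The second follows from Theorem \ref{thmab}.
\end{proof}

\begin{rem}
In bounded rank Mercat's conjecture already fails on these covers by any prescribed factor. Indeed \eqref{eqEm} gives $\Cl_{m^h}(C)<nh/m\le2g/m$ as soon as $m\ge2$ and $n\ge2m^h$.
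\end{rem}

\begin{rem}
For line bundles the group matters. Let $C$ be the inverse image of $B$ under multiplication by $m$ on the Jacobian, so that the group is $(\ZZ/m)^{2h}$ and $n=m^{2h}$. Then $\Theta\cdot C=hn/m^2$, and the system $|2\Theta|$ gives $\gon(C)\le2h\,n^{1-1/h}$. By Theorem \ref{thmab}, once all ranks are admitted, a cyclic cover is as special as this one, up to a bounded factor.
\end{rem}

\section{Galois covers and expanders}

In this section $B$ is an arbitrary curve of genus $h\ge2$. Lubotzky and Weiss \cite{lw} observed that a large abelian quotient of a subgroup of small index prevents expansion. The same data produce bundles with many sections.

\begin{prop}\label{propgal}
Let $C\to B$ be an \'etale Galois cover with group $G$. Let $H\subset G$ be a subgroup of index $i$ whose abelianisation has order $a\ge2$. Then
$$
\gon_\infty(C)\le4h\,|G|\,a^{-1/(ih)}.
$$
\end{prop}

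\begin{proof}
The curve $C/H$ has genus $h'=i(h-1)+1\le ih$, and $C'=C/[H,H]$ is an abelian \'etale cover of it of degree $a$. By Proposition \ref{propex}, $\gon_\infty(C')\le4h'a^{1-1/h'}$. Pulling a bundle back from $C'$ to $C$ multiplies its slope by $|H|/a$ and does not decrease $\lambda$. So $\gon_\infty(C)\le4h'|H|a^{-1/h'}$, and the bound follows.
\end{proof}

\begin{cor}
Let $C_j\to B$ be \'etale Galois covers with degrees tending to infinity, whose groups $G_j$ are solvable of bounded derived length. Then $\Cl_\infty(C_j)/g(C_j)\to0$.
\end{cor}

\begin{proof}
Every subsequence has a further subsequence along which, for some fixed $s$, the derived subgroups $G_j^{(s)}$ have bounded index and their abelianisations have orders tending to infinity. Apply Proposition \ref{propgal} and \eqref{eqtriv}.
\end{proof}

Now take a representation $\pi_1(B)\to\mathrm{GL}_N(\ZZ)$ with infinite image $\Gamma$. Let $\GG$ be the identity component of the Zariski closure of $\Gamma$. For a prime $p$, let $G_p$ be the image of $\Gamma$ in $\mathrm{GL}_N(\ZZ/p)$, and let $C_p\to B$ be the corresponding \'etale Galois cover. Its genus tends to infinity with $p$.

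\begin{theorem}\label{thmcong}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $\liminf_p\Cl_\infty(C_p)/g(C_p)>0$;
\item[(ii)] $\liminf_p\nu_1(C_p)>0$;
\item[(iii)] $\GG$ is perfect.
\end{itemize}
If they fail, then $\Cl_\infty(C_p)/g(C_p)\to0$.
\end{theorem}

\begin{proof}
If (iii) holds, then by Lemma \ref{lemSV} the Cayley graphs of the $G_p$, with respect to a fixed generating set of $\pi_1(B)$, are expanders. By the comparison theorem of Brooks and Burger \cite{br,bu}, covers of a fixed compact manifold whose Cayley graphs are expanders have $\nu_1$ bounded away from zero. This gives (ii), as in \cite{ehk}. Theorem \ref{thmgap} shows that (ii) implies (i).

Suppose that (iii) fails. Then $\GG/[\GG,\GG]$ is a commutative linear algebraic group over $\mathbb Q$ of positive dimension. Embedding it in some $\mathrm{GL}_{N'}$ gives a homomorphism $\psi:\GG\to\mathrm{GL}_{N'}$ defined over $\mathbb Q$. The group $\Gamma_0=\Gamma\cap\GG$ has finite index in $\Gamma$ and is Zariski dense in $\GG$. So $\psi(\Gamma_0)$ is an infinite abelian group.

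The entries of $\psi(u)$ are polynomials with rational coefficients in the entries of $u$ and $u^{-1}$. If $p$ divides none of their denominators, the reduction of $\psi|_{\Gamma_0}$ modulo $p$ factors through the image $H_p$ of $\Gamma_0$ in $G_p$. Any finite set of distinct elements of $\psi(\Gamma_0)$ stays distinct modulo all large primes. Hence the order of the abelianisation of $H_p$ tends to infinity, while $[G_p:H_p]\le[\Gamma:\Gamma_0]$. Proposition \ref{propgal} and \eqref{eqtriv} now give $\Cl_\infty(C_p)/g(C_p)\to0$. In particular (i) fails.
\end{proof}

\begin{rem}
The theorem is false with $\Cl$ in place of $\Cl_\infty$. Take $B$ very general and let $\Gamma$ be generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then (ii) and (iii) fail. But $C_p$ is a cyclic cover of degree $p$, so $\Cl(C_p)/g(C_p)\to\frac12$ by Corollary \ref{corcyc}.
\end{rem}

\section{Comments and questions}

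\begin{comm}
For $h=2$ the covers of Section 5 lie on abelian surfaces. Theorem \ref{thmab} then gives $\Phi_C(t)\asymp1+t^2/g$, which has the shape of the bound for K3 curves in \cite[Theorem 1.1]{fl}. For $h\ge3$ the exponent of $t$ is the dimension of the abelian variety, isogenous to the Jacobian of $B$, in which $C$ lies.
\end{comm}

\begin{comm}
There are curves of every large genus with $\nu_1\ge\frac14-o(1)$ \cite{am}. Since the sets $Z_g(r,d,k)$ are closed, Theorem \ref{thmgap} gives $\Cl_\infty(C)\ge(\frac1{16}-o(1))g$ for a very general curve. Mercat's conjecture predicts the constant $\frac12$, and our methods do not decide whether that is the correct one.
\end{comm}

\begin{quest}
Does Theorem \ref{thmab} hold for every curve $B$ with simple Jacobian, if the constants are allowed to depend on $B$? Some hypothesis is needed, because covers pulled back along a fixed map from $B$ to an elliptic curve have bounded gonality.
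\end{quest}

\begin{quest}
The number $\Cl_\infty(C)$ is unchanged when $C$ is conjugated by an automorphism of $\mathbb C$. Suppose that $\Cl_\infty$ grows linearly with the genus along a sequence of \'etale Galois covers of a fixed curve. Must suitable conjugates of these covers have a uniform spectral gap?
\end{quest}

\begin{thebibliography}{99}

\bibitem{am} N. Anantharaman and L. Monk, \emph{Friedman--Ramanujan functions in random hyperbolic geometry and application to spectral gaps II}, arXiv:2502.12268.

\bibitem{agl} C. Arezzo, A. Ghigi and A. Loi, \emph{Stable bundles and the first eigenvalue of the Laplacian}, J. Geom. Anal. 17 (2007); arXiv:math/0511670.

\bibitem{bf} B. Bakker and G. Farkas, \emph{The Mercat conjecture for stable rank 2 vector bundles on generic curves}, Amer. J. Math. 140 (2018); arXiv:1511.03253.

\bibitem{bly} J.-P. Bourguignon, P. Li and S.-T. Yau, \emph{Upper bound for the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. 69 (1994).

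\bibitem{bgn} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, \emph{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. 6 (1997).

\bibitem{br} R. Brooks, \emph{The spectral geometry of a tower of coverings}, J. Differential Geom. 23 (1986).

\bibitem{bu} M. Burger, \emph{Spectre du Laplacien, graphes et topologie de Fell}, Comment. Math. Helv. 63 (1988).

\bibitem{cm} M. Coppens and G. Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. 78 (1991).

\bibitem{ehk} J. S. Ellenberg, C. Hall and E. Kowalski, \emph{Expander graphs, gonality, and variation of Galois representations}, Duke Math. J. 161 (2012).

\bibitem{ehis} A. El Soufi, E. M. Harrell, S. Ilias and J. Stubbe, \emph{On sums of eigenvalues of elliptic operators on manifolds}, arXiv:1507.02632.

\bibitem{fo} G. Farkas and A. Ortega, \emph{Higher rank Brill--Noether theory on sections of K3 surfaces}, Internat. J. Math. 23 (2012); arXiv:1102.0276.

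\bibitem{fl} S. Feyzbakhsh and C. Li, \emph{Higher rank Clifford indices of curves on a K3 surface}, Selecta Math. 27 (2021); arXiv:1810.10825.

\bibitem{ko} G. Kokarev, \emph{Bounds for Laplace eigenvalues of K\"ahler metrics}, arXiv:1801.02276.

\bibitem{kr} P. Kr\"oger, \emph{Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space}, J. Funct. Anal. 106 (1992).

\bibitem{lmn} H. Lange, V. Mercat and P. E. Newstead, \emph{On an example of Mukai}, Glasg. Math. J. 54 (2012); arXiv:1003.4007.

\bibitem{ln1} H. Lange and P. E. Newstead, \emph{Clifford indices for vector bundles on curves}, in: Affine flag manifolds and principal bundles, Birkh\"auser, 2010; arXiv:0811.4680.

\bibitem{ln2} H. Lange and P. E. Newstead, \emph{Bundles of rank 3 on curves of Clifford index 3}, arXiv:1211.6710.

\bibitem{la} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).

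\bibitem{lw} A. Lubotzky and B. Weiss, \emph{Groups and expanders}, in: Expanding graphs, DIMACS Ser. 10, Amer. Math. Soc., 1993.

\bibitem{m} V. Mercat, \emph{Clifford's theorem and higher rank vector bundles}, Internat. J. Math. 13 (2002).

\bibitem{ps} R. Phillips and P. Sarnak, \emph{Geodesics in homology classes}, Duke Math. J. 55 (1987).

\bibitem{r} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France 110 (1982).

\bibitem{sv} A. Salehi Golsefidy and P. P. Varj\'u, \emph{Expansion in perfect groups}, Geom. Funct. Anal. 22 (2012); arXiv:1108.4900.

\bibitem{s} I. Schwarz, \emph{Brill--Noether theory for cyclic covers}, J. Pure Appl. Algebra 221 (2017); arXiv:1603.05084.

\bibitem{yy} P. C. Yang and S.-T. Yau, \emph{Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup. Pisa 7 (1980).

\end{thebibliography}

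\end{document}
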